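\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Z.-W. Sun's congruences for\\[5pt]
alternating sums of Ap\'ery polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Let $A_n(x)=\sum_{m=0}^{n}\binom nm^2\binom{n+m}m^2x^m$. We give a short,
self-contained proof of the congruences for
$\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k(x)$ that were conjectured by Z.-W. Sun and
proved by Guo and Zeng. The main step is to read off the diagonal
coefficients in the Christoffel--Darboux formula for Legendre polynomials.

\section{Introduction}
For $n\geqslant0$, the $n$th Ap\'ery polynomial is
\[
A_n(x)=\sum_{m=0}^{n}\binom nm^2\binom{n+m}m^2x^m ,
\]
and its value at $x=1$ is the $n$th Ap\'ery number \cite{Apery}.
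Z.-W. Sun \cite{SunApery} introduced these polynomials and conjectured
several congruences for the alternating sums
\[
S_n(x)=\frac1n\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k(x)\qquad(n\geqslant1).
\]
Guo and Zeng \cite{GZ} confirmed them in the following theorem, of which we
give a simpler proof.

\begin{thm}[Guo and Zeng]\label{thm:main}
Let $x$ be an integer, and write $\left(\frac{\cdot}{p}\right)$ for the
Legendre symbol.
\begin{itemize}
\item[{\rm(i)}] For every positive integer $n$,
\begin{equation}
\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k(x)\equiv0\pmod n.\label{eq:main1}
\end{equation}
\item[{\rm(ii)}] For every odd prime $p$,
\begin{equation}
S_p(x)\equiv\left(\frac{1-4x}{p}\right)\pmod p.\label{eq:main2}
\end{equation}
\item[{\rm(iii)}] For every prime $p>3$,
\begin{align}
S_p(1)&\equiv\left(\frac p3\right)\pmod{p^2},\label{eq:main3}\\
S_p(-2)&\equiv1-\frac43(2^{p-1}-1)\pmod{p^2}.\label{eq:main4}
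\end{align}
\end{itemize}
\end{thm}

The proof in \cite{GZ} expresses $S_n(x)$ as a double sum by means of the
Pfaff--Saalsch\"utz identity. For $n=p$, an analysis of the truncated terms
and the Chu--Vandermonde formula reduce this modulo $p^2$ to
$\sum_{m<p}\binom{2m}mx^m$. The required values of the last sum are then
taken from three other papers \cite{SunLucas,ST1,ST2}. Later, Pan \cite{Pan}
generalized part (i) using the $q$-Lucas congruence and cyclotomic
polynomials, and Chen and Guo \cite{CG} extended Pan's result to several
variables.

Our starting point is that $A_k(x)$ is the diagonal of a product of two
shifted Legendre polynomials, in separate variables $y$ and $z$. If we sum
over $k$ \emph{before} taking the diagonal, the sum telescopes. The result
visibly has integer coefficients. For $n=p$ it reduces to $1/(1+y+z)$, whose
diagonal coefficients are the numbers $\binom{2m}m$. No hypergeometric
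summation theorem is needed. A short second-difference argument then replaces
the congruences modulo $p^2$ quoted from \cite{SunLucas,ST2}.

These two steps occupy Section~2, and Theorem~\ref{thm:main} is deduced in
Section~3.

\section{Two auxiliary results}
For $k,m\geqslant0$, put
\begin{equation}
d_m(k)=\binom km\binom{k+m}m=\binom{2m}m\binom{k+m}{2m}
=\frac1{m!^2}\prod_{-m<j\leqslant m}(k+j),\label{eq:d}
\end{equation}
and let $D_k(y)=\sum_{m=0}^kd_m(k)y^m$. This is the Legendre polynomial
$P_k(1+2y)$, and it satisfies the classical recurrence
\begin{equation}
(k+1)D_{k+1}(y)+kD_{k-1}(y)=(2k+1)(1+2y)D_k(y)\qquad(k\geqslant0),
\label{eq:rec}
\end{equation}
where $D_{-1}=0$. (Indeed, both sides have constant term $2k+1$, and by
\eqref{eq:d} the coefficient of $y^m$ on either side is
$(2k+1)(k^2+k+m^2+m)d_{m-1}(k)/m^2$ for $m\geqslant1$.)

Both assertions of our first result are due to Guo and Zeng \cite{GZ}; it is
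the proof that differs.

\begin{thm}\label{thm:diag}
For every $n\geqslant1$ we have $S_n(x)\in\ZZ[x]$. For every odd prime $p$,
\begin{equation}
S_p(x)\equiv\sum_{m=0}^{p-1}\binom{2m}mx^m\pmod{p^2}.\label{eq:central}
\end{equation}
\end{thm}

\begin{proof}
Since $A_k(x)=\sum_md_m(k)^2x^m$, the coefficient of $x^m$ in $S_n(x)$ equals
the coefficient of $y^mz^m$ in
\[
K_n=\frac1n\sum_{k=0}^{n-1}(-1)^k(2k+1)D_k(y)D_k(z).
\]
Let $B_k=D_k(y)D_{k-1}(z)+D_{k-1}(y)D_k(z)$. Multiply \eqref{eq:rec} by
$D_k(z)$, and add the same equation with $y$ and $z$ interchanged. This gives
\[
(k+1)B_{k+1}+kB_k=2(1+y+z)(2k+1)D_k(y)D_k(z).
\]
The alternating sum over $0\leqslant k<n$ telescopes, so that
\begin{equation}
K_n=\frac{(-1)^{n-1}B_n}{2(1+y+z)}.\label{eq:CD}
\end{equation}

As $\binom{2m}m$ is even for $m\geqslant1$, we see from \eqref{eq:d} that
$D_n\equiv D_{n-1}\equiv1\pmod2$. Hence $B_n/2$ has integer coefficients. So
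does the power series $1/(1+y+z)$, and therefore so do $K_n$ and $S_n(x)$.

Now let $n=p$ and $1\leqslant m<p$. The product in \eqref{eq:d} shows that
$d_m(p)$ and $d_m(p-1)$ are multiples of $p$, and that
$(p+m)d_m(p-1)=(p-m)d_m(p)$. It follows that
$d_m(p-1)\equiv-d_m(p)\pmod{p^2}$. Thus, modulo the ideal $(p^2,y^p,z^p)$ of
$\ZZ[[y,z]]$, we have
\[
D_p(y)\equiv1+pE(y),\qquad D_{p-1}(y)\equiv1-pE(y)
\]
for some polynomial $E$ with integer coefficients, and likewise in $z$.
The terms linear in $p$ cancel in $B_p$, leaving $B_p\equiv2$. Since $p$ is
odd, \eqref{eq:CD} becomes
\[
K_p\equiv\frac1{1+y+z}=\sum_{j\geqslant0}(-1)^j(y+z)^j\pmod{p^2,\,y^p,\,z^p}.
\]
Comparing the coefficients of $y^mz^m$ for $m<p$ gives \eqref{eq:central},
because $S_p(x)$ has degree less than $p$.
\end{proof}

\noindent{\it Remark.}
Identity \eqref{eq:CD} is the Christoffel--Darboux formula
\cite[Section~5.2]{AAR} for Legendre polynomials at the points $1+2y$ and
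$-1-2z$. Z.-W. Sun \cite[Theorem~1.8(i)]{SunTri} used the case $y=z$ to prove
a divisibility result for generalized central trinomial coefficients.
Z.-H. Sun \cite[Theorem~2.2]{ZHSun} gives the alternating two-variable form
for general three-term recurrences, in a study of congruences for other
Ap\'ery-like sequences. We have not seen its diagonal applied to $A_k(x)$
before.

\medskip
For the second result, define $U_n=U_n(x)$ by $U_0=0$, $U_1=1$ and
$U_{n+1}=U_n-xU_{n-1}$. Pascal's rule and induction give the familiar formula
\begin{equation}
U_n=\sum_{m=0}^{n-1}\binom{n-1-m}m(-x)^m.\label{eq:U}
\end{equation}

\begin{thm}\label{thm:lucas}
For every prime $p$,
\begin{equation}
\sum_{m=0}^{p-1}\binom{2m}mx^m\equiv2U_p-U_{2p}\pmod{p^2}.\label{eq:lucas}
\end{equation}
\end{thm}

\begin{proof}
Every $f\in\ZZ[t]$ satisfies $f(0)\equiv2f(p)-f(2p)\pmod{p^2}$, as is clear
for monomials. Take $f(t)=\prod_{j=m+1}^{2m}(j-t)$ with $0\leqslant m<p$, and
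divide by $m!$, which is prime to $p$. We obtain
\[
\binom{2m}m\equiv(-1)^m\left\{2\binom{p-1-m}m-\binom{2p-1-m}m\right\}
\pmod{p^2}.
\]
Multiply by $x^m$ and sum over $0\leqslant m<p$. By \eqref{eq:U} the right
side becomes $2U_p-U_{2p}$, since $\binom{2p-1-m}m=0$ for $p\leqslant m<2p$.
\end{proof}

\noindent{\it Remark.}
The sum in \eqref{eq:lucas} was evaluated modulo $p^2$ by Sun and Tauraso
\cite{ST2} for $x=1$, and in terms of Lucas sequences by Z.-W. Sun
\cite{SunLucas} for general $x$; see also Mattarei and Tauraso \cite{MT}.
Theorem~\ref{thm:lucas} is a variant of these evaluations. A different
approximation of central binomial coefficients by coefficients of Chebyshev
polynomials, due to Z.-H. Sun, is used in \cite{SunCentral} for sums over
$m<p/2$.

\section{Proof of Theorem \ref{thm:main}}
Congruence \eqref{eq:main1} says that $S_n(x)$ is an integer, which holds by
Theorem~\ref{thm:diag}.

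\begin{proof}[Proof of \eqref{eq:main2}]
We use a standard argument, found for instance in \cite[Lemma~2.1]{SunTri}.
For $0\leqslant m<p$,
\[
\binom{2m}m=(-4)^m\binom{-1/2}m\equiv(-4)^m\binom{(p-1)/2}m\pmod p.
\]
Hence \eqref{eq:central}, the binomial theorem and Euler's criterion give
\[
S_p(x)\equiv(1-4x)^{(p-1)/2}\equiv\left(\frac{1-4x}p\right)\pmod p.\qedhere
\]
\end{proof}

For part (iii), Theorems~\ref{thm:diag} and~\ref{thm:lucas} show that
$S_p(x)\equiv2U_p-U_{2p}\pmod{p^2}$. It remains to compute the right side at
$x=1$ and $x=-2$.

\begin{proof}[Proof of \eqref{eq:main3}]
For $x=1$, the sequence $U_0,U_1,\ldots$ repeats the block $0,1,1,0,-1,-1$.
Since $p\equiv\pm1\pmod6$, we have $U_p=U_{2p}=\left(\frac p3\right)$, and so
$2U_p-U_{2p}=\left(\frac p3\right)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main4}]
For $x=-2$, the recurrence gives $U_n=(2^n-(-1)^n)/3$. Therefore
\[
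2U_p-U_{2p}=\frac{3+2^{p+1}-4^p}3
=1-\frac43(2^{p-1}-1)-\frac43(2^{p-1}-1)^2.
\]
As $p>3$, the last term is divisible by $p^2$ by Fermat's little theorem.
\end{proof}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{-.8mm}

\bibitem{AAR}G.E. Andrews, R. Askey and R. Roy, Special Functions, Cambridge
University Press, Cambridge, 1999.

\bibitem{Apery}R. Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$,
Ast\'erisque 61 (1979), 11--13.

\bibitem{CG}Q.-F. Chen and V.J.W. Guo, On the divisibility of sums involving
powers of multi-variable Schmidt polynomials, Int. J. Number Theory 14
(2018), 365--370.

\bibitem{GZ}V.J.W. Guo and J. Zeng, Proof of some conjectures of Z.-W. Sun on
congruences for Ap\'ery polynomials, J. Number Theory 132 (2012), 1731--1740.

\bibitem{MT}S. Mattarei and R. Tauraso, Congruences for central binomial sums
and finite polylogarithms, arXiv:1012.1308.

\bibitem{Pan}H. Pan, On divisibility of sums of Ap\'ery polynomials,
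J. Number Theory 143 (2014), 214--223.

\bibitem{ZHSun}Z.-H. Sun, Generalizations of the Christoffel--Darboux formula
and congruences involving Ap\'ery-like numbers, preprint, arXiv:2608.13192.

\bibitem{SunLucas}Z.-W. Sun, Binomial coefficients, Catalan numbers and Lucas
quotients, Sci. China Math. 53 (2010), 2473--2488.

\bibitem{SunCentral}Z.-W. Sun, On congruences related to central binomial
coefficients, arXiv:0911.2415.

\bibitem{SunApery}Z.-W. Sun, On sums of Ap\'ery polynomials and related
congruences, J. Number Theory 132 (2012), 2673--2699.

\bibitem{SunTri}Z.-W. Sun, Congruences involving generalized central
trinomial coefficients, Sci. China Math. 57 (2014), 1375--1400.

\bibitem{ST1}Z.-W. Sun and R. Tauraso, New congruences for central binomial
coefficients, Adv. Appl. Math. 45 (2010), 125--148.

\bibitem{ST2}Z.-W. Sun and R. Tauraso, On some new congruences for binomial
coefficients, Int. J. Number Theory 7 (2011), 645--662.

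\end{thebibliography}
\end{document}
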